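\documentclass{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ba}{{\bf a}}

\begin{document}

\title{On determining the absolute entropy of any fluid from its pressure alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that classical thermodynamics determines the absolute entropy of a fluid of any composition and any equation of state, without the Third Law, statistical mechanics or quantum theory. One needs to measure only the pressure, as a function of temperature and density, down to densities at which thermally created pairs matter. Apart from the usual stability and smoothness, the one assumption is that matter and antimatter behave alike. We obtain an exact formula, and error bounds for data that stop at non-zero density. We also prove that no thermodynamic method confined to ordinary matter above a fixed density can succeed. In particular, the ionization and osmotic methods proposed by Steane each rely on an assumption that fixes an otherwise free constant. The Third Law is independent of our assumptions, and becomes testable for each substance separately.
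\end{abstract}

\maketitle

Our purpose is to settle how far classical thermodynamics can go in determining absolute entropy, by which we mean the entropy of a sample itself, as opposed to the difference between two of its states. Calorimetry supplies differences. For a sample with heat capacity $C$, and latent heats $L_i$ at temperatures $T_i$, it gives
\be
S(T) = S(0) + \int_0^T \frac{C}{T'}\,\dd T' + \sum_i \frac{L_i}{T_i}. \label{calor}
\ee
The custom is either to take $S(0)$ from the Third Law or to bypass the integral by counting quantum states.

Steane \cite{Steane} argued that neither step is necessary, and proposed three methods that avoid them. The first treats thermal radiation. The second treats a monatomic ideal gas, by way of the Saha equation. The third treats a one-component vapour, by an osmotic experiment in a temperature gradient. He concluded that the zero of entropy is fixed by experiment.

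Axiomatic studies point the other way. Lieb and Yngvason \cite{LY} find that, even when all mixing processes and reactions are taken into account, one additive constant remains free for each chemical element. The uniqueness theorem of Feinberg and Lavine \cite{FL} likewise leaves an additive constant. In applications, such as the recent definition of an absolute entropy for seawater \cite{Marquet}, the constants are still taken from tables of reference entropies.

We shall find that Steane's first method is sound, and that the other two do not escape this freedom. His conclusion can nevertheless be established, and for a far wider class of systems, by using the symmetry between matter and antimatter. Exactly one choice of the constants respects this symmetry, and the resulting entropy can be read from a pressure gauge. Let $p(T,V)$ be the equilibrium pressure of a sealed sample, and $p_0(T)$ that of an empty cavity. Our main result is
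\be
S(T,V) = V\frac{\dd p_0}{\dd T} - \frac{\partial}{\partial T}\int_V^\infty \left[\,p(T,V') - p_0(T)\,\right]\dd V' . \label{main}
\ee
Steane's formula for radiation is the case in which the integrand vanishes. Equation (\ref{main}) is exact. It allows any number of components, arbitrary interactions, chemical reactions and phase transitions, and it involves only equilibrium states. The integral would diverge if Boyle's law held down to zero density, but we shall see that the existence of antimatter forces it to converge.

Several of the ingredients are old. Stern \cite{Stern} and Tolman \cite{Tolman} studied the equilibrium between matter and radiation, in which the entropy constant of a gas governs its concentration. Pair equilibrium is treated in textbooks \cite{LL}. In the study of strongly interacting matter it is routine to integrate outwards from zero baryon density, where the chemical potential vanishes (see, for example, \cite{Isserstedt}). There, however, the entropy has already been normalized by quantum statistics. What appears to be new is the purely thermodynamic determination (\ref{main}), together with its error bounds and the proof that its demands cannot be avoided.

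Those demands are severe. Equation (\ref{main}) is a determination in principle, because the densities or temperatures it requires are beyond any laboratory. We prove, however, that every thermodynamic method must either approach zero net density or make use of antimatter.

Section \ref{s.rad} explains why thermal radiation is a special case, and defines absolute entropy for matter. Section \ref{s.gas} treats the ideal gas. Section \ref{s.gen} proves (\ref{main}) in general, gives the error bounds, and establishes the limitation just stated. Section \ref{s.third} draws the consequences for the Third Law.

\section{Thermal radiation and conserved charges} \label{s.rad}

Consider a box of volume $V$ at temperature $T$. Its contents are specified by a vector $\bQ$ of conserved charges. Each component is the net number, particles minus antiparticles, of something that is conserved on the time scale of the experiment. This might be baryon number or, if nuclear reactions are too slow to matter, the number of atoms of each isotope. Pair creation and annihilation are counted among the reactions that reach equilibrium. We admit only electrically neutral combinations, and neglect gravity, so that the system is extensive. We write $X=(T,V,\bQ)$ for a state.\footnote{At a triple point the energy must be given as well. The free energy then has two one-sided temperature derivatives, and $-S$ lies between them. Equation (\ref{main}) is to be read in this sense.}

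By a {\em balance} we mean a sum
\be
\sum_i \lambda_i S(X_i) \qquad {\rm for\ which} \qquad \sum_i \lambda_i \bQ(X_i) = 0, \label{balance}
\ee
with real coefficients $\lambda_i$. This is the entropy change in a process that conserves charge, the negative terms being the reactants and the positive terms the products. We suppose that every balance can be measured, which amounts to the absence of a `gap' in the sense of \cite{LY}. We call a function $S'$ {\em admissible} if it gives the correct value to every balance.

The admissible functions are precisely
\be
S' = S + \bb\cdot\bQ, \label{gauge}
\ee
where $\bb$ is a constant vector. Such a function is clearly admissible. For the converse, choose states $Y_j$ whose charges form a basis, and write $\bQ(X)=\sum_j\lambda_j\bQ(Y_j)$. Then $S(X)-\sum_j\lambda_jS(Y_j)$ is a balance. Hence $(S'-S)(X)=\sum_j\lambda_j(S'-S)(Y_j)$, which is linear in $\bQ(X)$.

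This is the freedom found by Lieb and Yngvason. The change (\ref{gauge}) leaves unaltered every pressure, every heat capacity, and the entropy produced in every process, so no thermodynamic experiment can detect it. The chemical potential of a species of charge ${\bf q}$ changes by $-T\,\bb\cdot{\bf q}$. In the same way the energy $U$ is defined up to a term $\ba\cdot\bQ$.

By an {\em empty cavity} we mean the equilibrium state with $\bQ=0$. It contains radiation, together with whatever pairs the radiation creates. Its free energy $F=U-TS$ is proportional to $V$, and $p=-\partial F/\partial V$, so
\be
F = -Vp_0(T), \qquad S = V\,\frac{\dd p_0}{\dd T}. \label{cavity}
\ee
This is Steane's first result. It is unambiguous because the extra term in (\ref{gauge}) vanishes.

To go further we need three assumptions, none of which is affected by the choice of $\ba$ or $\bb$.

\begin{itemize}
\item[(A)] {\em Stability.} We have $F=Vf(T,\bn)$, where $\bn=\bQ/V$. The function $f$ is finite for $T>0$ and for $\bn$ in an open convex set that contains $\bn=0$. It is convex in $\bn$ and concave in $T$.
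\item[(B)] {\em Conjugation.} Each state $X=(T,V,\bQ)$ has a conjugate $\bar X=(T,V,-\bQ)$. Every balance, of entropy or of energy, keeps its value when all its states are replaced by their conjugates.
\item[(C)] {\em Smoothness at the cavity.} At each temperature, $f$ is a differentiable function of $\bn$ at $\bn=0$.
\end{itemize}

Assumption (A) is ordinary thermodynamics, together with the fact that the charges can have either sign. Assumption (B) says that experiments on antimatter give the same results as experiments on matter. Particle physics accounts for this by CPT symmetry, but we use it only as an empirical statement about measurable quantities. (For a speculative alternative, see \cite{Klimenko}.) Assumption (C) is an instance of the differentiability that is usually postulated for a fundamental relation \cite{Callen}. For a convex function it is equivalent to $f(T,\bn)+f(T,-\bn)-2f(T,0)=o(|\bn|)$. It therefore says that there is no threshold in the work per unit charge needed to begin moving charge from one empty cavity to another.

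By (B), if $S$ is admissible then so is the function $X\mapsto S(\bar X)$. So, therefore, is their mean,
\be
S_*(X) = \frac12\left[\,S(X)+S(\bar X)\,\right]. \label{Sstar}
\ee
This gives equal values to $X$ and $\bar X$, and it is the only admissible function to do so. Indeed, the difference of two such functions is even in $\bQ$, and by (\ref{gauge}) it is also odd. Moreover the right hand side of (\ref{Sstar}) is itself a balance, so it is measurable.

We take $S_*$ to be the absolute entropy, for the following reason. Suppose that some rule selects an admissible entropy, using only the results of measurements. By (B), interchanging the names `matter' and `antimatter' leaves those results unchanged. The rule must then give $X$ and $\bar X$ the same value, so it selects $S_*$. One is still free to add $\bb\cdot\bQ$, but only by declaring from outside the data which of two indistinguishable descriptions is to count as matter. Note that nothing has been postulated about the value of the entropy in any state or limit.

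The definition does not depend on which reactions we regard as too slow to matter. Allowing a further reaction enlarges the set of balances. Provided that (B) continues to hold, the symmetric entropy for the larger set is admissible and symmetric for the smaller one, and so the two coincide.

The same construction applies to the energy. From now on $S$, $U$ and $F$ denote the symmetric functions unless we say otherwise, and thus
\be
f(T,-\bn)=f(T,\bn). \label{even}
\ee

\section{The entropy of an ideal gas} \label{s.gas}

Before treating the general case, it is helpful to see the mechanism in a monatomic ideal gas. Thermodynamics gives its entropy up to one constant $\zeta$ \cite{Steane}:
\be
S = N\kB\ln\left[\frac{\zeta}{n}\left(\frac32\kB T\right)^{3/2}\right], \label{Sideal}
\ee
where $n=N/V$. If $u$ is the temperature-independent part of the energy per particle, the chemical potential is
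\be
\mu = u+\kB T\ln\frac{n}{\zeta\kappa}, \qquad \kappa = e^{-5/2}\left(\frac32\kB T\right)^{3/2}. \label{muideal}
\ee
The problem is to find $\zeta$.

\subsection{Ionization equilibrium}

For hydrogen with ionization energy $E_{\rm R}$, the condition $\mu_{\rm H}=\mu_{\rm p}+\mu_{\rm e}$ gives
\be
\frac{n_{\rm p}n_{\rm e}}{n_{\rm H}} = \frac{\zeta_{\rm p}\zeta_{\rm e}}{\zeta_{\rm H}}\,\kappa\, e^{-E_{\rm R}/\kB T}. \label{saha}
\ee
The degree of ionization therefore measures $\zeta_{\rm p}\zeta_{\rm e}/\zeta_{\rm H}$. Steane extracts $\zeta_{\rm e}$ by arguing that $\zeta_{\rm H}\simeq2\zeta_{\rm p}$.

Now add an entropy $b_{\rm e}$ for each electron and $b_{\rm p}$ for each proton, whether free or bound. The constants $\zeta_{\rm e}$, $\zeta_{\rm p}$ and $\zeta_{\rm H}$ are multiplied by $e^{b_{\rm e}/\kB}$, $e^{b_{\rm p}/\kB}$ and $e^{(b_{\rm e}+b_{\rm p})/\kB}$ respectively. Equation (\ref{saha}) is unchanged, but $\zeta_{\rm H}/\zeta_{\rm p}$ can be given any positive value. The relation $\zeta_{\rm H}\simeq2\zeta_{\rm p}$ agrees with quantum theory, but within thermodynamics it is a choice of $b_{\rm e}$. It also leaves $b_{\rm p}$ free, and with it the entropy of hydrogen.

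\subsection{Pair equilibrium} \label{s.pair}

Consider instead a gas of particles and their antiparticles, with densities $n_\pm$, in equilibrium with radiation. A pair at rest has energy $u_++u_-=2mc^2$, and we suppose that $\kB T\ll mc^2$. The equilibrium condition is $\mu_++\mu_-=0$, so
\be
n_+n_- = \zeta_+\zeta_-\,\kappa^2 e^{-2mc^2/\kB T}\equiv n_0^2 .
\ee
This measures $\zeta_+\zeta_-$, which is unaffected by (\ref{gauge}). For the symmetric entropy $\zeta_+=\zeta_-=\zeta$, and hence
\be
\zeta = \frac{n_0}{\kappa}\,e^{mc^2/\kB T}. \label{zeta}
\ee

One need not count the antiparticles, because they reveal themselves in the pressure. Take the particles to be electrically neutral, and let $n=n_+-n_-=N/V$ now be the net density. Then $n_++n_-=(n^2+4n_0^2)^{1/2}$. The radiation contributes equally to $p$ and $p_0$, so
\be
p-p_0 = \kB T\left[(n^2+4n_0^2)^{1/2}-2n_0\right]. \label{ppair}
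\ee
For $n\gg n_0$ this is Boyle's law. For $n\ll n_0$ it becomes $\kB Tn^2/4n_0$, which falls as $V^{-2}$. The integral in (\ref{main}) therefore converges, and its value is
\be
\fl \int_V^\infty(p-p_0)\,\dd V' = N\kB T\left[\sinh^{-1}\frac{n}{2n_0}-\frac{(n^2+4n_0^2)^{1/2}-2n_0}{n}\right],
\ee
as may be checked by differentiation. For $n\gg n_0$ the right hand side reduces to
\be
N\kB T\left[\ln\frac{n}{n_0}-1\right] = Nmc^2+N\kB T\left[\ln\frac{n}{\zeta\kappa}-1\right].
\ee
This is the complete free energy of the gas, including both the rest energy and the entropy constant. Its temperature derivative, with the sign reversed, is (\ref{Sideal}). Thus $\zeta$ is fixed by the density at which Boyle's law fails on the {\em dilute} side.

\subsection{Discussion}

As a check, quantum statistics gives $n_0=g\,(m\kB T/2\pi\hbar^2)^{3/2}e^{-mc^2/\kB T}$ for particles with $g$ spin states. Inserted in (\ref{zeta}), this yields $\zeta=g\,e^{5/2}(m/3\pi\hbar^2)^{3/2}$, which is the Sackur--Tetrode value.

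The same expression shows the practical difficulty. For electrons at $3\times10^8\,$K, $n_0$ is of order $10^{26}\,{\rm m}^{-3}$. For nucleons a similar Boltzmann factor requires about $5\times10^{11}\,$K. For neon at room temperature, $mc^2/\kB T$ is about $7\times10^{11}$, and $n_0$ is unobservably small.

If one is prepared to add some kinetic theory, the equilibrium need not be produced. The appendix expresses $\zeta$ in terms of Wien's radiation constant and two cross sections. Applied to electrons and protons, this fixes $\zeta_{\rm e}$ and $\zeta_{\rm p}$. The ionization measurement (\ref{saha}) then gives $\zeta_{\rm H}$, and the relation $\zeta_{\rm H}\simeq2\zeta_{\rm p}$ becomes open to test.

\section{A general fluid} \label{s.gen}

\subsection{The meaning of constant chemical potential}

Steane's method for a non-ideal vapour rests on the Gibbs--Duhem relation, in the form $S=V(\partial p/\partial T)_\mu$. This holds for every admissible entropy. There is no contradiction, because (\ref{gauge}) shifts $\mu$ by a multiple of $T$, and so changes what is meant by equal $\mu$ at two different temperatures.

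In the proposed experiment, two chambers at slightly different temperatures exchange matter through a channel of low thermal conductance, and it is assumed that the flow stops when $\delta\mu=0$. According to the theory of thermo-osmosis \cite{Denbigh,deGroot}, it stops when $\delta\mu=-s_{\rm tr}\,\delta T$, where $s_{\rm tr}$ is the entropy transported through the channel per particle. The quantity measured is therefore
\be
V\frac{\delta p}{\delta T}=S-Ns_{\rm tr}. \label{osmosis}
\ee
Under (\ref{gauge}), $S/N$ and $s_{\rm tr}$ shift equally while all relaxation times stay the same. No condition on relaxation times can therefore imply $s_{\rm tr}=0$. The appendix gives an explicit example. In the fountain effect, $s_{\rm tr}=0$ is the further statement that the superfluid carries no entropy \cite{London}.

What is wanted is a reference state whose chemical potentials are known at every temperature. The empty cavity provides one, and it can be reached from any sample along an isotherm, so that no temperature gradient is needed.

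\subsection{Entropy from the equation of state} \label{s.proof}

We now prove the following. {\em If (A), (B) and (C) hold, then for every state $(T,V,\bQ)$,}
\be
F(T,V,\bQ) = -Vp_0(T)+\int_V^\infty\left[\,p(T,V',\bQ)-p_0(T)\,\right]\dd V'. \label{Fmain}
\ee
{\em The integrand is non-negative, the integral converges, and the absolute entropy is given by (\ref{main}).}

Fix $T$ and $\bQ$. For $L\ge V$, compare the sample, expanded to volume $L$, with an empty cavity of the same volume:
\be
W(L)=F(T,L,\bQ)-F(T,L,0)=L\left[f(T,\bQ/L)-f(T,0)\right]. \label{W}
\ee
This is defined for all such $L$, because the allowed densities form a convex set containing zero. By (A), $F(T,L,\bQ)$ is a finite convex function of $L$ on an open interval containing $[V,\infty)$. Such a function is the integral of its derivative \cite{Rockafellar}, even where there are phase transitions. The derivative is $-p$, and that of $F(T,L,0)$ is $-p_0$. Hence
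\be
W(V)-W(L)=\int_V^L(p-p_0)\,\dd V'. \label{Wdiff}
\ee

Next put $t=1/L$, so that $W=[f(T,t\bQ)-f(T,0)]/t$. This is a difference quotient of a convex function, so it cannot increase as $t$ decreases. It follows from (\ref{Wdiff}) that $p\ge p_0$. Now choose $t_0>0$ small enough for $-t_0\bQ$ to be an allowed density. Convexity gives
\be
W(L)\ \ge\ \frac{f(T,0)-f(T,-t_0\bQ)}{t_0} \label{lower}
\ee
for every $L$. So $W(L)$ has a finite limit $D(T,\bQ)$ as $L\to\infty$, namely the derivative of $f$ at $\bn=0$ in the direction $\bQ$. Letting $L\to\infty$ in (\ref{Wdiff}) and using (\ref{cavity}), we find
\be
F=-Vp_0+\int_V^\infty(p-p_0)\,\dd V'+D(T,\bQ). \label{FD}
\ee

So far we have used only (A). By (C), $D=\bQ\cdot\nabla_{\bn}f(T,0)$. By (\ref{even}) this gradient vanishes, which proves (\ref{Fmain}). Finally $S=-\partial F/\partial T$, which is (\ref{main}).

The existence of antimatter enters at (\ref{lower}). For a gas whose particle number can only be positive, $\bn=0$ lies on the boundary of the allowed region and the bound is lost. The logarithmic divergence of $\int p\,\dd V$ for such a gas is the counterpart of the undetermined constant in its entropy.

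Since $p$ depends only on $T$ and $\bn$, the result can also be written
\be
f(T,\bn)=-p_0(T)+\int_0^1\left[\,p(T,t\bn)-p_0(T)\,\right]\frac{\dd t}{t^2}. \label{fdensity}
\ee
Thus it suffices to place smaller and smaller amounts of the substance in a box of fixed macroscopic size. No antimatter has to be supplied.

Equation (\ref{fdensity}) gives the whole fundamental relation. The function $p(T,\bn)$ therefore determines the energy, the heat capacities, the latent heats, and the entropies of mixing and reaction, with no calorimeter and no semipermeable membrane. The familiar statement that the pressure leaves the heat capacity undetermined by a function of temperature applies only when the neighbourhood of $\bn=0$ is left out.

\subsection{Stopping at a finite volume} \label{s.finite}

Any real set of data ends at some largest volume $L$. The remainder $W(L)$ can be bounded using the value and slope of the pressure there, given one piece of prior information.

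Write $\bQ=N{\bf q}$ and $n=N/V'$, and let $\phi(n)=f(T,n{\bf q})-f(T,0)$. Then $p-p_0=n\phi'-\phi$ and $\phi'(0)=0$. Suppose that $\phi$ is smooth with $\phi''>0$ for $0<n\le n_1=N/L$, and define the susceptibility
\be
\chi(n)=\frac{1}{\phi''}=\frac{n}{\partial p/\partial n}.
\ee
The prior information is that, on this range,
\be
|\dd\chi/\dd n|\le1/\theta \label{lip}
\ee
for some known energy $\theta$. (A condition of this type is called generalized self-concordance in optimization theory \cite{Bach}.) For example, take any ideal mixture whose species carry integer values $j$ of a single charge, with $|j|\le J$. Then $\chi=\sum_j j^2n_j/\kB T$ and $\dd\chi/\dd\mu=\sum_j j^3n_j/(\kB T)^2$. Since $\dd n/\dd\mu=\chi$, condition (\ref{lip}) holds with $\theta=\kB T/J$.

Let $y$ be the measured slope $\partial p/\partial n$ at $n_1$, so that $\chi(n_1)=n_1/y$, and suppose that $y<\theta$. By (\ref{lip}), $\chi(n)$ lies between the two positive values $n_1/y\pm(n_1-n)/\theta$. Integrating $1/\chi$ from $0$ to $n_1$, we find that $\mu_1=\phi'(n_1)$ satisfies
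\be
\theta\ln(1+y/\theta)\ \le\ \mu_1\ \le\ -\theta\ln(1-y/\theta). \label{mubounds}
\ee
Also $W(L)=L\phi(n_1)=N\mu_1-L[p(T,L)-p_0]$, and so
\be
\fl F=-Vp_0+\int_V^L(p-p_0)\,\dd V'-L\left[\,p(T,L)-p_0\,\right]+N\mu_1. \label{Ffinite}
\ee
Every term except the last is measured, and the last is confined to an interval of width $-N\theta\ln(1-y^2/\theta^2)$. For the gas of section \ref{s.pair} we have $\theta=\kB T$. Stopping at $n_1=n_0/5$ gives $y<\theta/10$, and fixes $F/N$ to within about $\pm0.005\,\kB T$.

Three isotherms then bracket the entropy. Since $F$ is concave in $T$,
\be
\frac{F(T-\delta)-F(T)}{\delta}\ \le\ S\ \le\ \frac{F(T)-F(T+\delta)}{\delta}
\ee
for $0<\delta<T$. An uncertainty $\pm\eta$ in $F$ moves each bound by at most $2\eta/\delta$. Once $S$ is known in one state, ordinary calorimetry carries it to the others, so the isotherms may be taken at whatever temperature is most convenient.

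\subsection{Discussion} \label{s.limit}

It is natural to hope for a cleverer method that works with ordinary matter at ordinary densities. We now show that there is none, even if (A), (B) and (C) are granted.

Let $f$ be any free energy density satisfying the three assumptions. Choose any vector $\bb$ and any $\epsilon>0$, and define a second one by
\be
\fl \tilde f=f+T\,h(\bb\cdot\bn),\qquad
h(x)=\left\{\begin{array}{ll}|x|, & |x|\ge\epsilon,\\ (x^2+\epsilon^2)/2\epsilon, & |x|<\epsilon.\end{array}\right. \label{twin}
\ee
The function $h$ (Huber's function, up to a constant) is even, convex and continuously differentiable, and the added term is linear in $T$. Hence $\tilde f$ also satisfies (A), (B) and (C), and its absolute entropy is $\tilde S=S-Vh(\bb\cdot\bn)$. The energies in the two theories are identical. The pressures differ by $T(xh'-h)$, which is zero for $|x|\ge\epsilon$ and never exceeds $\epsilon T/2$ in magnitude.

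On all states with $\bb\cdot\bn\ge\epsilon$ we have exactly $\tilde S=S-\bb\cdot\bQ$, which is a change of the form (\ref{gauge}). Take $\bb\cdot\bQ$ to be a large positive multiple of the baryon number, and take $\epsilon$ small. We reach the following conclusion. {\em For any positive threshold, there are theories obeying (A), (B) and (C) that agree in every thermodynamic measurement on states of baryon density above the threshold, yet whose absolute entropies per baryon differ by any desired amount.} A successful method must therefore examine states near zero net density, as (\ref{main}) does, or states of antimatter, as (\ref{Sstar}) does. The same example shows that some prior information, such as (\ref{lip}), is needed in order to stop at a finite volume.

We can also say exactly what is needed for the pressure formula. Given (A), equation (\ref{FD}) shows that the right hand side of (\ref{Fmain}) is an admissible free energy if and only if
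\be
D(T,\bQ)=(\ba-T\bb)\cdot\bQ
\ee
for some constant $\ba$ and $\bb$. Assumptions (B) and (C) guarantee this. Assumption (C) cannot simply be dropped: taking $h(x)=|x|$ everywhere in (\ref{twin}) preserves (A), (B) and all the pressures, but changes the entropy. If instead (B) fails, the heat capacity predicted by (\ref{Fmain}) exceeds the true one by $T\,\partial^2D/\partial T^2$, wherever this derivative exists. Comparison with a calorimeter thus provides a check.

Finally, no symmetry that keeps matter as matter can take the place of (B). This is proved in the appendix.

\section{The Third Law} \label{s.third}

Equations (\ref{main}) and (\ref{calor}) together give $S(0)$ for an individual substance. This is more than the usual chemical tests of the Third Law provide. Those measure balances between forms of ordinary matter, and so cannot detect a residual entropy proportional to the amounts of the elements.

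The outcome is not built into our assumptions. If the Third Law holds for $f$, then in the theory (\ref{twin}) a sample with $\bb\cdot\bn\ge\epsilon$ has $\tilde S(0)=-\bb\cdot\bQ$. Hence (A), (B) and (C) imply neither that $S(0)$ vanishes nor that it is non-negative. These assumptions concern positive temperatures only, so this does not bear on derivations of Nernst's theorem that extend the Second Law to $T=0$ \cite{MO}.

We can also identify what Planck's statement, $S(0)=0$, adds to Nernst's statement that isothermal entropy changes vanish as $T\to0$. Let $\Delta(T)$ be the entropy change when an empty cavity of volume $2V$ is converted isothermally into the two samples $X$ and $\bar X$. By (\ref{cavity}) and (\ref{Sstar}),
\be
S(X)=\frac12\Delta(T)+V\frac{\dd p_0}{\dd T}.
\ee
The last term tends to zero with $T$, by the radiation law $p_0\propto T^4$. Therefore Planck's statement for a given substance is equivalent to Nernst's statement for one reaction, the creation of that substance together with its conjugate.

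The uniqueness of $S_*$ explains why the different routes to absolute entropy agree. The statistical entropy treats matter and antimatter alike, because CPT symmetry gives conjugate systems the same energy levels. If it reproduces the measured balances, it must equal (\ref{main}). The same is true of the Third Law entropy, when Nernst's statement holds for all reactions including annihilation. The extra assumptions in the ionization method and the fountain effect are correct precisely when they too lead to this value.

Steane's thesis, that the entropy at absolute zero is a matter for measurement, therefore holds for every fluid that satisfies (A), (B) and (C). The measurement cannot be made on ordinary matter at ordinary densities, and for this reason the Third Law remains the practical way to obtain the same number.

\section{Appendix}

{\em Which symmetries fix the entropy.}
Let $G$ be a finite group of relabellings $X\mapsto gX$ of the states, under which the charges transform linearly and every balance keeps its value. Define
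\be
\bQ_G(X)=\frac{1}{|G|}\sum_{g\in G}\bQ(gX).
\ee
We claim that $G$-invariant admissible entropies exist, and that they all agree on $X$ if and only if $\bQ_G(X)=0$.

If $S$ is admissible, so is $X\mapsto S(gX)$ for each $g$. The average over $G$ is then admissible and invariant, which proves existence. If $\bQ_G(X)=0$, then $|G|^{-1}\sum_gS(gX)$ is a balance. For any invariant $S$ it equals $S(X)$, so all such $S$ agree on $X$. If $\bQ_G(X)\ne0$, choose $\bb$ with $\bb\cdot\bQ_G(X)\neq0$. The function $\bb\cdot\bQ_G$ is invariant and is linear in $\bQ$. Adding it to one invariant admissible entropy gives another, which differs at $X$. This proves the claim.

For a sample of positive baryon number, $\bQ_G(X)=0$ requires some $gX$ to have negative baryon number. So any such group that fixes the entropy of ordinary matter must relate it to antimatter.

\vspace{1ex}

{\em A perfectly insulating channel with $s_{\rm tr}\neq0$.}
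Consider a channel that passes particles only at one energy $E$, and conducts no heat otherwise. Such filters are familiar in the theory of reversible thermoelectric engines \cite{Humphrey}. Moving one particle from chamber 1 to chamber 2 produces an entropy $(E-\mu_2)/T_2-(E-\mu_1)/T_1$. The net flow of particles stops when this vanishes, and the flow of energy then stops too. The temperature difference persists indefinitely, so the separation of relaxation times required in \cite{Steane} is perfect.

Yet the stationary condition is $\delta[(E-\mu)/T]=0$, which gives $s_{\rm tr}=(E-\mu)/T$. Using the enthalpy $H=TS+N\mu$ in (\ref{osmosis}), we find
\be
V\frac{\delta p}{\delta T}=\frac{H-NE}{T}.
\ee
The reading depends on the channel, through $E$, and does not involve the entropy constant.

\vspace{1ex}

{\em The entropy constant from cross sections.}
This argument goes outside classical thermodynamics, and nothing in section \ref{s.gen} depends on it. It assumes detailed balance, and takes the distribution laws of Maxwell and Wien as empirical. We set $c=1$.

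In an empty cavity with $\kB T\ll m$, the number density of particles in a momentum cell $\dd^3k$ is $Ae^{-E/\kB T}\dd^3k$, where $E$ includes the rest energy. The same holds for the antiparticles, and for energetic photons with a measurable constant $A_\gamma$ in place of $A$. Integration gives $n_0=A(2\pi m\kB T)^{3/2}e^{-m/\kB T}$.

For a colliding pair with total four-momentum $P$, invariant mass $M$ and centre-of-mass momentum $k_*$, the flux factor is $k_*M/E_1E_2$. The standard two-body phase space formula is $\dd^3k_1\dd^3k_2/E_1E_2=(k_*/M)\,\dd^4P\,\dd\Omega$. The rate per unit volume of a reaction with unpolarized cross section $\sigma$ is therefore
\be
4\pi A_1A_2\,k_*^2\,\sigma\,e^{-P^0/\kB T}\,\dd^4P,
\ee
with an extra factor $1/2$ when the colliding particles are identical.

Now equate the rate of annihilation into two photons with the rate of the reverse reaction, at the same $P$. The ratio of the two values of $k_*$ is the speed $\beta$ of the particles in the centre-of-mass frame, so $A^2\beta^2\sigma_{\rm ann}=A_\gamma^2\sigma_{\rm cre}/2$. Equation (\ref{zeta}) then becomes
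\be
\zeta=e^{5/2}\left(\frac{4\pi m}{3}\right)^{3/2}A_\gamma\left(\frac{\sigma_{\rm cre}}{2\beta^2\sigma_{\rm ann}}\right)^{1/2}.
\ee
As a check, quantum theory gives $A_\gamma=2/(2\pi\hbar)^3$ and, for spin one half, $\sigma_{\rm cre}=2\beta^2\sigma_{\rm ann}$ \cite{BLP}. These values reproduce the Sackur--Tetrode constant. For protons, both directions of the reaction have been studied at accelerators \cite{Belle,E760}. We have not analysed those data.

\end{document}
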